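# Polynomial Branches and the Prefix ∃∀∃: An Elementary Proof of Rojas' coNP Bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rojas proved that the sentence $\exists v\,\forall x\,\exists y\; f(v,x,y)=0$, quantified over $\mathbb N$ or $\mathbb Z$, can be decided within **coNP** for generic $f$, and that genericity can be tested within **NC**. We give a short elementary proof that is uniform in the Newton polytope of $f$. A Sylvester determinant confines $v$ to a short list, and a contour integral bounds the least counterexample $x$. The proof needs no theorem on integral points, genera or surfaces, and no earlier algorithm for the prefix $\forall\exists$.

## 1. Introduction and Main Results

Since Hilbert's Tenth Problem is unsolvable, one may ask how few quantifiers suffice to make Diophantine sentences undecidable. Over the positive integers $\mathbb N$, the prefix $\forall\exists$ is decidable, while Matiyasevich and Robinson showed that $\exists\exists\forall\exists$ is not (see [5]). The prefix $\exists\forall\exists$ lies between them, and Sun's survey [12] lists it among the open cases. Rojas showed that it is decidable for almost all inputs [7]. He then placed the generic problem in **PSPACE** [8] and finally in **coNP** [9, thm. 1]. We reprove this last theorem. The other theorems of [9] concern a separate problem, rational roots of polynomial systems, and are not treated here.

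### 1.1. Three Quantifiers and Two

Throughout, $S$ is either $\mathbb N$ or $\mathbb Z$. For $f=\sum c_av^{a_1}x^{a_2}y^{a_3}\in\mathbb Z[v,x,y]$, consider the sentence

$$\exists v\in S\;\;\forall x\in S\;\;\exists y\in S\quad f(v,x,y)=0. \tag{$*$}$$

The **Newton polytope** of $f$ is the convex hull of $\{a : c_a\ne0\}$. We use the **dense encoding**, in which the size of $f$ is its total degree plus the largest bit-length of a coefficient. A property holds **generically** if it holds for all coefficient vectors outside a fixed algebraic hypersurface. This is the stronger of the two notions of genericity in [9].

**Theorem 1** (Rojas). *Let $P$ be a Newton polytope with a lattice point in its interior. There is a generic condition on the coefficients, depending only on $P$, under which $(*)$ can be decided within* **coNP** *for $f$ with Newton polytope $P$. The condition can be tested within* **NC**.

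**Remark 1.** Our two algorithms, and their complexity bounds in terms of the size of $f$, do not depend on $P$. In particular, the degree is not treated as a constant. ■

The arithmetic in the proof is contained in the following statement about curves, which we also prove in full. Write $\|h\|$ for the sum of the absolute values of the coefficients of a polynomial $h$.

**Theorem 2.** *Let $d\ge2$ and $H\ge1$ be integers, and put $B:=(d^4H)^{4d^2}$. Let $h\in\mathbb Z[x,y]$ satisfy $\deg h\le d$ and $\|h\|\le H$. Suppose that $h(x,y)=0$ has a solution $y\in S$ for each $x\in\{1,\dots,B\}$. Then:*

1. *$h(x,g(x))\equiv0$ for some $g\in\mathbb Q[x]$ of degree at most $d$.*
2. *$h(x,y)=0$ has a solution $y\in S$ for every $x\in\mathbb N$.*

### 1.2. Earlier Work

We keep Rojas' overall plan, which is to reduce to finitely many values of $v$ and refute each one. In [9], the reduction uses Siegel's theorem on integral points, Khovanskii's genus formula, the classification of algebraic surfaces, and height bounds from toric resultants. The refutations use bivariate factorization and the criterion of Jones, Schinzel and Tung for $\forall\exists$ [5, 10, 13]. The genericity test uses parallel algorithms for polynomial systems.

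We use none of these. Instead of asking whether a slice $f(v_0,x,y)=0$ has genus zero, we ask whether one of its branches $y=\varphi(x)$ is a polynomial. This is the differential equation $\varphi^{(d+1)}=0$, which one resultant detects. Genericity can then be verified on a single trinomial, and a refutation is simply a value of $x$.

Several of the ingredients are classical.

- Without the bound $B$, assertion (1) of Theorem 2 goes back to Kojima and Skolem; see Davenport, Lewis and Schinzel [3]. Our proof is a quantitative form of Dörge's divided-difference argument for Hilbert's irreducibility theorem [4].
- The passage from (1) to (2), by periodicity and constancy of sign, is the idea behind the Jones–Schinzel–Tung criterion. The consequence that $\forall\exists$ lies in **coNP** is due to Tung [13].
- The recursion in Section 3 is implicit differentiation with denominators cleared, as used for instance by Bombieri and Pila [2].

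Section 2 collects the standard facts we need. Section 3 deduces Theorem 1 from Theorem 2, and Section 4 proves Theorem 2.

## 2. Background Tools

The first fact is a form of Cauchy's root bound.

**Proposition 1.** *If the leading coefficient of $p\in\mathbb C[t]$ has absolute value at least $1$, then $|p(z)|\ge1$ whenever $|z|\ge\|p\|$.*

**Proof.** This is clear if $p$ is constant. If $\deg p=k\ge1$, then $|p(z)|\ge|z|^k-(\|p\|-1)|z|^{k-1}\ge1$. ■

**Proposition 2.** *Let $h\in\mathbb C[x,y]$ be nonzero of degree at most $d$, where $d\ge2$. There is a set of fewer than $d^2$ points of $\mathbb C$ such that, on any closed disc avoiding it, the distinct roots of $h(z,\cdot)$ are given by at most $d$ holomorphic functions of $z$.*

We call these functions the **branches** of $h$.

**Proof.** Replace $h$ by its square-free part. If it does not involve $y$, take the set of its zeros. Otherwise take the zeros of $\operatorname{Res}_y(h,h_y)$, a nonzero polynomial of degree at most $d(d-1)$. Away from them, $h(z,\cdot)$ has constant degree and simple roots. The claim follows from the implicit function theorem, since a disc is simply connected. ■

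For $p,q\in\mathbb C[y]$ with $\deg p\le n$ and $\deg q\le m$, let $\operatorname{Res}_{n,m}(p,q)$ be their Sylvester determinant. Its matrix has $m$ rows of coefficients of $p$ and $n$ rows of coefficients of $q$, with leading zeros allowed. It vanishes whenever $p$ and $q$ have a common root. If $p=a\prod_{i=1}^n(y-y_i)$, it equals $a^m\prod_i q(y_i)$.

Finally, we use two standard algorithmic facts.

- **(A1)** Determinants and iterated products of integer matrices can be computed within **NC**. (See [1] for determinants. For products, multiply along a balanced binary tree.)
- **(A2)** The integer roots of a nonzero, densely encoded polynomial in $\mathbb Z[t]$ can be found in polynomial time (by Sturm sequences and bisection, or by [6]).

## 3. Polynomial Branches and the Proof of Theorem 1

Fix integers $d\ge n\ge2$.

**Definition 1.** Let $h$ be a polynomial in $x,y$, or in $v,x,y$, with $\deg h\le d$ and $\deg_yh\le n$. Put $D:=h_y\partial_x-h_x\partial_y$ and

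$$W_0:=y,\qquad W_{k+1}:=h_y\,DW_k-2k\,(Dh_y)\,W_k. \tag{1}$$

By induction $\deg W_k\le1+k(2d-3)$, so $\deg W_{d+1}\le2d^2$. Eliminating $y$, set

$$R_h:=\operatorname{Res}_{n,\,2d^2}(h,W_{d+1}).\quad ■$$

Because $d$ and $n$ are fixed, forming $R_h$ commutes with specializing $v$ or the coefficients of $h$, even if a degree drops. Adding the degrees of the rows gives $\deg R_h\le 2d^2\cdot d+n\cdot2d^2\le4d^3$.

**Lemma 1.** *Let $h\in\mathbb C[x,y]$ be as in Definition 1.*

*(a) If $h(x,g(x))\equiv0$ for some $g\in\mathbb C[x]$ of degree at most $d$, then $R_h\equiv0$.*

*(b) If $\deg_yh=n$, and $h$ has no repeated factor involving $y$ and no root $y\in\mathbb C[x]$, then $R_h\not\equiv0$.*

**Proof.** Let $\varphi$ be holomorphic with $h(x,\varphi)\equiv0$, and put $u:=h_y(x,\varphi)$. Then $h_x(x,\varphi)=-u\varphi'$, so $(DG)(x,\varphi)=u\,\frac{d}{dx}G(x,\varphi)$ for every polynomial $G$. It follows by induction that

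$$W_k(x,\varphi)=u^{2k}\varphi^{(k)}, \tag{2}$$

since

$$u^2\bigl(u^{2k}\varphi^{(k)}\bigr)'-2k\,uu'\,u^{2k}\varphi^{(k)}=u^{2k+2}\varphi^{(k+1)}.$$

In case (a), equation (2) shows that $g(x)$ is a common root of $h$ and $W_{d+1}$ for every $x$. So $R_h\equiv0$.

In case (b), $h$ has $n$ branches $\varphi_i$ on some disc, all of them simple roots. If $a(x)$ is the coefficient of $y^n$ in $h$, then (2) gives

$$R_h=a^{2d^2}\prod_{i=1}^n h_y(x,\varphi_i)^{2d+2}\,\varphi_i^{(d+1)}.$$

No $\varphi_i$ is a polynomial, so none of these holomorphic factors vanishes identically. ■

**Lemma 2.** *Let $h=x^\alpha y^n+x^\beta+x^\gamma y^e$ have degree at most $d$, with $0\le e\le n$. If the points $(\alpha,n)$, $(\beta,0)$, $(\gamma,e)$ are not collinear, then $R_h\not\equiv0$.*

**Proof.** We check the hypotheses of Lemma 1(b). Since $y\nmid h$, a repeated irreducible factor involving $y$ would have a zero with $xy\ne0$. At that point $h=xh_x=yh_y=0$. The nonzero values of the three monomials would then give a linear relation among $(1,\alpha,n)$, $(1,\beta,0)$ and $(1,\gamma,e)$. But these vectors are independent.

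Next suppose that $h(x,g)\equiv0$ with $g\in\mathbb C[x]$.

- If $e=0$, then $\beta\ne\gamma$. So $x^\alpha g^n=-x^\beta-x^\gamma$ has a simple nonzero root, which is impossible as $n\ge2$.
- If $e>0$, then $g$ divides $x^\beta$, so $g=\lambda x^k$ with $\lambda\ne0$. Three nonzero monomials with sum zero have the same degree. Hence $\alpha+kn=\beta=\gamma+ke$, and the three points are collinear, a contradiction. ■

**Proof of Theorem 1.** First divide $f$ by the largest possible power of $y$, which translates $P$ by a lattice vector. Over $\mathbb N$ this does not affect $(*)$. Over $\mathbb Z$, if $y$ divides the original $f$, then $(*)$ is true and we answer at once. So we may assume that $P$ meets the plane $a_3=0$.

Let $d:=\deg f$ and $n:=\deg_yf$; both are determined by $P$. An interior lattice point of $P$ satisfies $0<a_3<n$, so $d\ge n\ge2$. Our condition on $f$ is

$$R_f(v,x)\not\equiv0. \tag{G}$$

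*The condition is generic.* Choose a vertex of $P$ with $a_3=n$ and a vertex with $a_3=0$. Since $P$ has nonempty interior, there is a third vertex such that the three projections to the $(a_2,a_3)$-plane are not collinear. Set $c_a=1$ at these vertices and $c_a=0$ elsewhere. Then $R_f(1,x)\not\equiv0$ by Lemma 2.

Thus some coefficient of $R_f(v,x)$ is a nonzero polynomial $G_P$ in the $c_a$. Condition (G) holds off the hypersurface $G_P=0$, which depends only on $P$.

*The condition can be tested within* **NC**. Each step of (1) is a linear map on coefficient vectors of length $O(d^6)$. Each entry of its matrix is an explicit quadratic expression in the coefficients of $f$, computable within **NC**. So (A1) yields $W_{d+1}$ from a product of $d+1$ matrices.

Since $\deg R_f\le4d^3$, condition (G) holds if and only if $R_f$ is nonzero somewhere on the grid $\{0,\dots,4d^3\}^2$. The values on this grid are integer determinants of order $O(d^2)$, with entries of polynomial bit-length. We compute them in parallel by (A1).

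*Under* (G)*, a false sentence has a short certificate.* Choose a grid point $(v_1,x_1)$ with $R_f(v_1,x_1)\ne0$. By interpolation we compute, in polynomial time, the nonzero polynomial

$$r(v):=R_f(v,x_1)\in\mathbb Z[v].$$

By (A2) we also compute the set $V$ of its roots in $S$, which has at most $4d^3$ elements.

Suppose that $v_0\in S$ satisfies $\forall x\,\exists y\;f(v_0,x,y)=0$. By Theorem 2(1) and Lemma 1(a), $R_f(v_0,x)\equiv0$. Hence $v_0\in V$.

By Proposition 1, each $v_0\in V$ has $|v_0|<\|r\|$. So $\|f(v_0,x,y)\|\le H:=\|f\|\,\|r\|^d$, and $B:=(d^4H)^{4d^2}$ has polynomial bit-length. Apply Theorem 2(2) to $f(v_0,x,y)$, and also to $f(v_0,-x,y)$ if $S=\mathbb Z$. We obtain:

> $(*)$ is false if and only if, for each $v_0\in V$, there is an $x_0\in S$ with $|x_0|\le B$ such that $f(v_0,x_0,y)$ has no root $y\in S$.

The certificate is the list of these $x_0$. It has polynomial length, and (A2) verifies it in polynomial time. (The verifier rejects if some $f(v_0,x_0,y)$ is the zero polynomial.) ■

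**Remark 2.** Only vertices were used to show $G_P\ne0$, so $G_P$ stays nonzero on any prescribed support with convex hull $P$. Its degree is $2d^2+2n(d+1)\le5d^2$. If the support has $N$ elements, Schwartz's lemma [11] shows that $G_P$ has at most $5d^2(2M+1)^{N-1}$ zeros in $\{-M,\dots,M\}^N$. For fixed $P$, this is the counting form of genericity in [9]. ■

**Remark 3.** The condition used in [9, sec. 3] is finiteness of the set $\Sigma_f$ of those $v_0$ whose slice is reducible, or singular by the Jacobian criterion. It provides a $v_0$ for which $f(v_0,x,y)$ is irreducible of degree $n\ge2$ in $y$. So it implies (G), by Lemma 1(b), and our proof covers every input covered there. ■

**Remark 4.** The set $\Sigma_f$ is also used in [9] as the list of candidates for $v$. That list must be enlarged at values where the Newton polygon of the slice shrinks. For example, the Newton polytope of

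$$f=y-x+(v^2-1)(x^3+y^3+1)$$

has $(1,1,1)$ in its interior, and $\Sigma_f$ is finite. The value $v=1$ makes $(*)$ true, yet its slice is a line, so $1\notin\Sigma_f$. Lemma 1(a) handles such values without a separate case. ■

## 4. Divided Differences: Proving Theorem 2

We may assume $h\ne0$. Write

$$h=p_e(x)y^e+\dots+p_n(x)y^n,\qquad p_ep_n\ne0.$$

Let $m\le H$ be the greatest common divisor of the coefficients of $p_n$. Put $L:=d^4H\ge16$, so that $B=L^{4d^2}$.

Fix an integer $x^*>B$. Both assertions follow if we find $g\in\mathbb Q[x]$ of degree at most $d$ with $h(x,g(x))\equiv0$ and $g(x^*)\in S$.

**Step 1: Many points lie on one branch.** Consider the $d^2$ discs

$$|z-3T|\le2T,\qquad T=L^j,\quad 3d^2\le j<4d^2.$$

Each lies in the annulus $T\le|z|\le5T$, so they are disjoint. Fix one that avoids the set in Proposition 2. On this disc $|p_n(z)|\ge1$ by Proposition 1. Applying Proposition 1 again, now to $h(z,\cdot)$, shows that every branch $\varphi$ satisfies

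$$|\varphi(z)|\le H(5T)^d. \tag{3}$$

The interval $[3T,3T+L)$ lies in the disc and in $[1,B]$. It contains at least $d^4$ integers congruent to $x^*$ modulo $m$. By hypothesis, at each of them one of the at most $d$ branches takes a value in $S$. So a single branch $\varphi$ takes values in $S$ on a set $X$ of more than $d^2$ of these integers.

**Step 2: These points lie on the graph of a polynomial.** Take distinct $x_0,\dots,x_{d+1}\in X$. Let $\delta$ be the coefficient of $x^{d+1}$ in the polynomial of degree at most $d+1$ that interpolates $\varphi$ at these points. By Lagrange's formula and the residue theorem,

$$\delta=\sum_i\frac{\varphi(x_i)}{\prod_{j\ne i}(x_i-x_j)}=\frac1{2\pi\mathrm i}\oint_{|z-3T|=2T}\frac{\varphi(z)\,dz}{\prod_j(z-x_j)}.$$

On the circle $|z-x_j|\ge T$, so (3) gives

$$|\delta|\le\frac{2T\cdot H(5T)^d}{T^{d+2}}=\frac{2\cdot5^dH}{T}<\frac{L^{d+1}}{L^{3d^2}}\le L^{-2d^2}.$$

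On the other hand, the sum shows that $\delta\prod_{i<j}(x_i-x_j)$ is an integer. The product has $\binom{d+2}2\le2d^2$ factors, each of absolute value less than $L$. So this integer has absolute value less than $1$, and $\delta=0$.

Consequently, the polynomial $g\in\mathbb Q[x]$ of degree at most $d$ that agrees with $\varphi$ at $d+1$ points of $X$ agrees with it on all of $X$. Then $h(x,g(x))$ has degree at most $d^2$ and more than $d^2$ zeros. So it vanishes identically.

**Step 3: The value $g(x^*)$ lies in $S$.** Let $q$ be the least positive integer with $qg\in\mathbb Z[x]$. The polynomial $qy-qg(x)$ is primitive and divides $h$ over $\mathbb Q$. By Gauss's lemma it divides $h$ over $\mathbb Z$. Comparing leading coefficients in $y$ gives $q\mid m$, so $mg\in\mathbb Z[x]$.

Take any $x_0\in X$. Since $x^*\equiv x_0\pmod m$ and $g(x_0)\in\mathbb Z$, we get $g(x^*)\in\mathbb Z$. This finishes the proof for $S=\mathbb Z$.

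If $S=\mathbb N$, then $g(x_0)>0$, so $g\ne0$. Dividing the identity $h(x,g)\equiv0$ by $g^e$ shows that $g$ divides $p_e$ in $\mathbb Q[x]$. By Proposition 1, $p_e$ has no zero in $[H,\infty)$, and hence neither does $g$. This interval contains both $x_0$ and $x^*$, so $g(x^*)>0$. ■
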